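\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\OO}{\mathcal O}

\title{Almost Limiting K\"ahler--Einstein Manifolds for the $\mathrm{spin}^c$ Dirac Operator and Splitting of Calabi--Yau Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of the lower bound for the $\spinc$ Dirac operator on compact K\"ahler--Einstein manifolds of positive scalar curvature, due to K.-D.~Kirchberg in the spin case and to R.~Nakad and M.~Pilca in general. We characterize the Gromov--Hausdorff limits along which the bound is approached, and we count the eigenvalues that approach it. The description rests on a splitting theorem of Beauville--Bogomolov type for singular Calabi--Yau cones. We also show that the bound is never isolated, unless $\CP^m$ is the only manifold with the given type of $\spinc$ structure. In particular, in every odd complex dimension $m\geq 3$, Kirchberg's bound is approached but not attained by a sequence of K\"ahler--Einstein metrics on a fixed spin manifold. In complex dimension three we determine all families in which this happens.

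\medskip\noindent
\emph{Key words:} $\spinc$ Dirac operator; K\"ahler--Einstein manifolds; K\"ahlerian Killing spinors; Calabi--Yau cones; holonomy

\noindent
\emph{2020 Mathematics Subject Classification:} 53C27; 53C25; 53C29; 32Q20; 58J50
\end{abstract}

\section{Introduction}

On a compact Riemannian spin manifold $(M^n,g)$ of positive scalar curvature $S$, the spectrum of the Dirac operator $D$ stays away from zero, and the manifolds on which it comes closest to zero have a very special geometry. Th.~Friedrich \cite{Fr} proved that every eigenvalue $\lambda$ of $D^2$ satisfies $\lambda\geq \frac{n}{4(n-1)}\inf S$, with equality exactly in the presence of a real Killing spinor. C.~B\"ar \cite{Ba} classified the limiting manifolds through the holonomy of their metric cones. On a K\"ahler manifold of complex dimension $m$, K.-D.~Kirchberg \cite{K86} obtained the stronger estimate
\begin{gather}\label{kirch}
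\lambda\geq\frac{m+1}{4m}\inf_M S,
\end{gather}
which is sharp for $m$ odd. For $m=3$ the limiting manifolds are $\CP^3$ and the flag manifold $F(\C^3)$ \cite{K88}. In general, A.~Moroianu \cite{Mo} showed that they are projective spaces or twistor spaces of positive quaternion-K\"ahler manifolds. By the recently announced proofs of the LeBrun--Salamon conjecture \cite{OAI,HLW}, which we do not use, they are all homogeneous.

Now let $M$ be K\"ahler--Einstein with $S=4m(m+1)$ and index $p$, and let $\mathcal L^p=K_M$. O.~Hijazi, S.~Montiel and F.~Urbano \cite{HMU} studied the $\spinc$ structures with auxiliary bundle $\mathcal L^q$, where $p+q$ is even and $|q|\leq p$. We call
\begin{gather*}
k:=\frac{m+1}{2}\left(1+\frac qp\right)
\end{gather*}
the \emph{degree} of such a structure. R.~Nakad and M.~Pilca \cite{NP} proved that
\begin{gather}\label{np}
\lambda\geq 4k(m+1-k),
\end{gather}
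and that equality requires $k$ to be an integer and is characterized by K\"ahlerian Killing $\spinc$ spinors. For $q=0$ this is \eqref{kirch}.

These results leave open what happens when an eigenvalue is only close to the bound. Among all Riemannian metrics, C.~B\"ar and M.~Dahl \cite{BD} showed that Friedrich's inequality is almost sharp on every spin manifold admitting positive scalar curvature. Pinching theorems for the Dirac operator, such as those of B.~Ammann and C.~Sprouse \cite{AS}, assume bounds on the sectional curvature. For the Laplacian on functions on K\"ahler manifolds with a lower Ricci bound, almost rigidity has been studied by J.~Chu, F.~Wang and K.~Zhang \cite{CWZ} and by H.~Wang \cite{Wa}.

In this paper we settle the stability question for \eqref{np}, with no curvature assumption besides the Einstein condition. We denote by $\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues of $D^2$, repeated according to multiplicity. The limit varieties and their cones are defined in Section~\ref{prel}. Our main result is the following:

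\begin{thm}\label{main}
Let $m\geq2$ and $1\leq k\leq m$ be integers. Let $M_i$ be compact K\"ahler--Einstein manifolds of complex dimension $m$ and scalar curvature $4m(m+1)$, with $\spinc$ structures of degree $k$. After passing to a subsequence, the $M_i$ converge to a possibly singular K\"ahler--Einstein Fano variety $Y$, and the following hold.
\begin{enumerate}[$a)$]\itemsep=0pt
\item The Calabi--Yau cone over $Y$ is, as an algebraic variety and as a K\"ahler cone, a quotient
\begin{gather*}
(\C^{n_0}\times C_1\times\dots\times C_N)/G
\end{gather*}
by a finite group $G$, where each $C_j$ is a Calabi--Yau cone of complex dimension $n_j$ with holonomy $\mathrm{SU}(n_j)$ or $\mathrm{Sp}(n_j/2)$.
\item Let $\mathcal A$ be the algebra of forms generated by the constant $(1,0)$-forms on $\C^{n_0}$, the holomorphic volume forms of the factors of type $\mathrm{SU}$, and the holomorphic symplectic forms of the factors of type $\mathrm{Sp}$. Let $\nu$ be the dimension of the space of $G$-invariant $k$-forms in $\mathcal A$. Then
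\begin{gather*}
\lim_{i\to\infty}\lambda_j(M_i)=4k(m+1-k)\quad\text{for } j\leq2\nu,\qquad
\liminf_{i\to\infty}\lambda_{2\nu+1}(M_i)>4k(m+1-k).
\end{gather*}
\end{enumerate}
\end{thm}

Part $a)$ is a special case of a splitting theorem for arbitrary Calabi--Yau cones with log terminal singularities (see Theorem~\ref{split}). It is a conical counterpart of the singular Beauville--Bogomolov decomposition \cite{GGK,HP} and of the decomposition of K\"ahler--Einstein Fano varieties by S.~Druel, H.~Guenancia and M.~P\u aun \cite{DGP}. From these works we take the plan of passing to a finite cover and integrating the holonomy splitting. The integration itself uses the cone structure.

When the link of the cone is smooth, reducible holonomy forces flatness, by a theorem of S.~Gallot \cite{Ga}. This is why products do not appear in Moroianu's classification. They do appear as limits, and as a consequence the bound is isolated only for trivial reasons:

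\begin{thm}\label{nogap}
Let $m\geq2$ and $1\leq k\leq m$ be integers, and let $e=\gcd(k,m+1)$.
\begin{enumerate}[$a)$]\itemsep=0pt
\item If $e=1$, then $\CP^m$ is the only compact K\"ahler--Einstein manifold of complex dimension $m$ and positive scalar curvature with a $\spinc$ structure of degree $k$.
\item If $e\geq2$, let $s=(m+1)/e$ and $2\leq d\leq e$. There is a sequence of smooth K\"ahler--Einstein complete intersections $M_i$ of $s$ hypersurfaces of degree $d$ in $\CP^{m+s}$, with $\spinc$ structures of degree $k$, such that
\begin{gather*}
\lambda_1(M_i)>4k(m+1-k)\qquad\text{and}\qquad \lim_{i\to\infty}\lambda_1(M_i)=4k(m+1-k).
\end{gather*}
\end{enumerate}
\end{thm}

The manifolds $M_i$ in $b)$ are mutually diffeomorphic. In the spin case we have $s=2$. Hence, for odd $m\geq3$, the manifold underlying any Fano intersection of two hypersurfaces of equal degree $d\geq2$ carries K\"ahler--Einstein metrics that almost attain \eqref{kirch}. In the lowest dimension we obtain the stable version of Kirchberg's classification \cite{K88}:

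\begin{thm}\label{three}
There is $\varepsilon>0$ such that every compact spin K\"ahler--Einstein manifold with $m=3$, $S=48$ and $\lambda_1<16+\varepsilon$ is $\CP^3$, the flag manifold $F(\C^3)$, or a del Pezzo threefold of degree $1$, $2$ or $4$. In each of the last three families the infimum of $\lambda_1$ equals $16$ and is not attained.
\end{thm}

We do not classify the irreducible factors $C_j$, and for $m>3$ we do not determine which quotients in Theorem~\ref{main} occur as limits of smooth manifolds. The constant in Theorem~\ref{three} comes from a compactness argument and is not explicit.

\section{Preliminaries and notation}\label{prel}

Throughout, $(M^{2m},g,J)$ is a compact K\"ahler--Einstein manifold with $m\geq2$ and $S=4m(m+1)$, carrying the $\spinc$ structure given by $\mathcal L^q$. We write
\begin{gather*}
H:=\mathcal L^{-1},\qquad a:=\frac{p+q}{2},\qquad k=\frac{a(m+1)}{p},\qquad l:=m+1-k .
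\end{gather*}
The following facts can be found in \cite[Sections 2 and 3]{NP}. The spinor bundle is the sum of the bundles $\Sigma_rM=\Lambda^{0,r}M\otimes\mathcal L^a$, $0\leq r\leq m$. For a real vector $X$, Clifford multiplication by $X^\pm:=\frac12(X\mp iJX)$ maps $\Sigma_rM$ to $\Sigma_{r\pm1}M$, and the adjoint of $X^+\cdot$ is $-X^-\cdot$. In a local orthonormal frame, with summation over repeated indices, we have $D=D^++D^-$, where $D^\pm=e_j^\pm\cdot\nabla_{e_j}$ and $D^+=\sqrt2\,\bar\partial$. On $\Sigma_rM$,
\begin{gather}
e_j^+\cdot e_j^-=-2r,\qquad e_j^-\cdot e_j^+=-2(m-r),\label{contr}\\
D^2=2\nabla^{1,0*}\nabla^{1,0}+4k(m-r)=2\nabla^{0,1*}\nabla^{0,1}+4lr.\label{weitz}
\end{gather}
The last line is \cite[Lemma 3.4]{NP} in our notation. A section $\varphi$ of $\Sigma_rM$ satisfies $\nabla^{1,0}\varphi=0$ if and only if its conjugate is a holomorphic section of $\Lambda^{r,0}M\otimes H^a$.

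If $k$ is an integer, we consider on $\Sigma_{k-1}M\oplus\Sigma_kM$ the metric connection
\begin{gather*}
\widehat\nabla_X(\varphi+\psi):=(\nabla_X\varphi+X^-\cdot\psi)+(\nabla_X\psi+X^+\cdot\varphi).
\end{gather*}
Its parallel sections are the K\"ahlerian Killing $\spinc$ spinors of \cite{HMU}. The next lemma is a quantitative form of the equality case in \cite{NP}. All norms are $L^2$-norms.

\begin{lem}\label{almost}
Let $1\leq k\leq m$ be an integer and let $\lambda<4kl+4$ be an eigenvalue of $D^2$. Then $\lambda\geq4kl$, the eigenspace lies in $\Gamma(\Sigma_{k-1}M\oplus\Sigma_kM)$, and $D$ interchanges its two components. If $\varphi\in\Gamma(\Sigma_{k-1}M)$ is a unit eigenspinor, then
\begin{gather*}
\Psi:=\frac1{\sqrt{m+1}}\Big(\sqrt k\,\varphi+\sqrt{l/\lambda}\,D\varphi\Big)
\end{gather*}
satisfies $\|\Psi\|=1$ and $\|\widehat\nabla\Psi\|^2\leq\lambda-4kl$.
\end{lem}

\begin{proof}
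By \eqref{weitz}, $D^2\geq4kl$ on $\Sigma_{k-1}M$ and $\Sigma_kM$. Moreover, $D^2\geq4kl+4k$ on $\Sigma_rM$ for $r\leq k-2$, and $D^2\geq4kl+4l$ for $r\geq k+1$. Since $D$ is an automorphism of the eigenspace, the first assertions follow.

Put $\psi:=\lambda^{-1/2}D\varphi$. This is a unit section of $\Sigma_kM$ with $D\psi=\sqrt\lambda\,\varphi$. Adding the two formulas in \eqref{weitz} gives
\begin{gather*}
\|\nabla\varphi\|^2=\lambda-4kl+2l,\qquad \|\nabla\psi\|^2=\lambda-4kl+2k.
\end{gather*}
By \eqref{contr}, $\sum_j\|e_j^-\cdot\psi\|^2=2k$ and $\sum_j\|e_j^+\cdot\varphi\|^2=2l$. Finally, the $L^2$-products $(\nabla_{e_j}\varphi,e_j^-\cdot\psi)$ and $(\nabla_{e_j}\psi,e_j^+\cdot\varphi)$ both equal $-\sqrt\lambda$. Therefore
\begin{gather*}
(m+1)\|\widehat\nabla\Psi\|^2=(m+1)(\lambda-4kl)+8kl-4\sqrt{kl\lambda}\leq(m+1)(\lambda-4kl).\qedhere
\end{gather*}
\end{proof}

A \emph{K\"ahler--Einstein Fano variety} is a normal projective variety $Y$ with log terminal (klt) singularities and $-K_Y$ ample, together with a positive current $\omega$ as follows. The class of $\omega$ is a multiple of $c_1(Y)$, its local potentials are continuous, and on the smooth locus $Y^\circ$ it is a K\"ahler--Einstein metric with $S=4m(m+1)$. Since $c_1(M)^m\geq1$, the volumes of our manifolds are bounded below, and the compactness theorem of S.~Donaldson and S.~Sun applies.

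\begin{thm}[\cite{DS1}]\label{ds}
Every sequence $M_i$ as above has a subsequence converging in the Gromov--Hausdorff sense to a K\"ahler--Einstein Fano variety $Y$, and the volumes converge. Every compact subset of $Y^\circ$ embeds in $M_i$ for large $i$, in such a way that the pulled back metrics and complex structures converge smoothly.
\end{thm}

We may assume that $p$ and $q$ do not depend on $i$. Over a compact domain of $Y^\circ$, the canonical bundles converge with their connections to $K_Y$, which has only finitely many $p$-th roots there. A diagonal argument thus gives a further subsequence along which the bundles $H_i$ converge, with their metrics and connections, to a holomorphic Hermitian line bundle $H$ on $Y^\circ$ with $H^p=K_Y^{-1}$. We then write $(M_i,H_i)\to(Y,H)$. The spinor bundles and their connections converge as well.

To identify limits we use a theorem of C.~Li, X.~Wang and C.~Xu (see also \cite{SSY}). We state it combined with the K-polystability of K\"ahler--Einstein varieties \cite{Be} and with the uniqueness of their metrics up to automorphisms \cite{BBEGZ}.

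\begin{thm}[\cite{LWX}]\label{lwx}
Let $(Y_t)$ be a flat projective family over a smooth curve, whose relative anticanonical divisor is $\mathbb Q$-Cartier and relatively ample. Assume that $Y_0$ is a K\"ahler--Einstein Fano variety and that $Y_t$ is smooth and K\"ahler--Einstein for $t\neq0$. If $t_i\to0$, then every limit of $Y_{t_i}$ in the sense of Theorem~{\rm\ref{ds}} is isomorphic to $Y_0$ with its metric.
\end{thm}

A \emph{Calabi--Yau cone} is a normal affine klt variety $C=\operatorname{Spec}R$ with a proper continuous plurisubharmonic function $\rho^2\geq0$, vanishing at a single point $o$, subject to two conditions.
\begin{enumerate}[(i)]\itemsep=0pt
\item On a smooth Zariski open set $C^\circ\not\ni o$, whose complement has codimension at least two, $\frac i2\partial\bar\partial\rho^2$ is a Ricci-flat K\"ahler cone metric with radius $\rho$. Thus $\xi:=\rho\partial_\rho$ satisfies $\nabla\xi=\mathrm{Id}$.
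\item The holomorphic vector field $E:=\xi^+$ acts diagonalizably on $R$, with positive eigenvalues on the ideal of $o$, and its flow preserves $C^\circ$.
\end{enumerate}
The eigenspaces of $E$ in $R$ are finite dimensional. By normality and Taylor expansion at $o$, every holomorphic eigenfunction of $E$ on $C^\circ$ belongs to $R$. The tangent cones of non-collapsed limits of polarized K\"ahler--Einstein manifolds are of this kind \cite{DS2}.

Let $(Y,H)$ be as above. By Riemann's existence theorem $H$ is algebraic, so it is given by an ample $\mathbb Q$-Cartier Weil divisor. The \emph{cone over $Y$} is
\begin{gather*}
C(Y,H):=\operatorname{Spec}\bigoplus_{j\geq0}H^0(Y^\circ,H^j).
\end{gather*}
It is klt, because it is a finite cover, \'etale in codimension one, of the cone defined by a Cartier multiple of $H$ (see \cite[Lemma 3.1]{Ko}). We take for $C^\circ$ the complement of the zero section in $H^{-1}\to Y^\circ$, and we put $\rho:=|\cdot|^{p/(m+1)}$. The standard cone construction shows that $C(Y,H)$ is a Calabi--Yau cone, and that $\omega=\frac i2\partial\bar\partial\log\rho^2$.

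A holomorphic section $\alpha$ of $\Lambda^{r,0}\otimes H^a$ on $Y^\circ$ is the same as a holomorphic $r$-form $\widehat\alpha$ on $C^\circ$ with $E\lrcorner\widehat\alpha=0$ and $\mathrm{Lie}_E\widehat\alpha=k\widehat\alpha$. We have $|\widehat\alpha|=|\alpha|$ on $\{\rho=1\}$, and
\begin{gather}\label{dalpha}
d\widehat\alpha=k\,\partial\log\rho^2\wedge\widehat\alpha+\widehat{\partial^\nabla\alpha},\qquad E\lrcorner d\widehat\alpha=k\widehat\alpha ,
\end{gather}
where $\partial^\nabla$ is the $(1,0)$-part of the exterior covariant derivative.

We also need cut-off functions on $Y$ and on $C$. Let $v$ be a quasi-plurisubharmonic function with logarithmic poles exactly along $Y\setminus Y^\circ$ (resp.\ $C\setminus C^\circ$), and put $\chi_n:=\max(0,\min(1,2+v/n))$. The potentials of the metric are locally bounded, so the Chern--Levine--Nirenberg inequality gives $\int_{K\cap\{v>-2n\}}|dv|^2=O(n)$ for every compact set $K$ in $Y$ (resp.\ $C$). Hence $\chi_n$ vanishes near the poles, tends to $1$ elsewhere, and
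\begin{gather}\label{cut}
\int_K|d\chi_n|^2\longrightarrow0 .
\end{gather}

\section{Splitting of singular Calabi--Yau cones}

In this section we prove a global de Rham theorem for Calabi--Yau cones. The classical theorem does not apply, since $C^\circ$ is incomplete. Instead, we obtain the factors as limits of the flows of the components of $E$.

Let $C$ be a Calabi--Yau cone of complex dimension $n$. The flow of $-\xi$ contracts $C$ to $o$, so $\pi_1(C^\circ)$ is the fundamental group of the smooth part of a small neighbourhood of $o$. This group $G$ is finite by a theorem of L.~Braun \cite{Br}. The universal cover of $C^\circ$ therefore extends to a finite cover $\widetilde C\to C$, with $\widetilde C$ normal, which is \'etale in codimension one and satisfies $C=\widetilde C/G$. The variety $\widetilde C$ is klt. The algebraic torus generated by $E$ lifts to it after a finite cover, so $\widetilde C$ is again a Calabi--Yau cone.

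\emph{In the next three lemmas we assume that $C^\circ$ is simply connected.} Its holonomy group is then connected. Since the metric is real analytic, this group equals the local holonomy group at any point. The local de Rham theorem and Berger's classification \cite[Chapter 10]{Bes} give a parallel $J$-invariant splitting
\begin{gather*}
TC^\circ=T_0\oplus T_1\oplus\dots\oplus T_N,\qquad \operatorname{rk}_\C T_j=n_j .
\end{gather*}
The holonomy group is trivial on $T_0$, and it is the product of groups $\mathrm{SU}(n_j)$ or $\mathrm{Sp}(n_j/2)$ acting on $T_j$, $j\geq1$. We omit $T_0$ if it is zero.

Let $P_j$ be the projection onto $T_j$, and put $\xi_j:=P_j\xi$, $E_j:=\xi_j^+$ and $\rho_j:=|\xi_j|$. From $\nabla\xi_j=P_j$ it follows that the $E_j$ are commuting holomorphic vector fields, and that
\begin{gather}\label{radii}
\rho^2=\sum_j\rho_j^2,\qquad \xi_i(\rho_j^2)=2\delta_{ij}\rho_j^2,\qquad (J\xi_i)(\rho_j^2)=0 .
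\end{gather}
The $E_j$ commute with $E=\sum E_j$, so they act on $R$ by derivations preserving its eigenspaces. We define
\begin{gather*}
R_j:=\{f\in R:\ E_if=0\text{ for all }i\neq j\}.
\end{gather*}

\begin{lem}\label{retract}
The algebra $R_j$ is the coordinate ring of a normal affine variety $C_j$, and the general fibre of $\pi_j\colon C\to C_j$ is irreducible. Moreover, $C_j$ embeds in $C$ in such a way that $\pi_j$ is a retraction and $\rho_j=\rho\circ\pi_j$. The map $\pi:=(\pi_0,\dots,\pi_N)\colon C\to\prod C_j$ is finite.
\end{lem}

\begin{proof}
The eigenspaces of $E$ are finite dimensional, so we can exponentiate $\sum z_jE_j$ to a group of automorphisms $F^z$ of $C$, $z\in\C^{N+1}$. By \eqref{radii},
\begin{gather}\label{flow}
\rho^2(F^zx)=\sum_je^{2\operatorname{Re}z_j}\rho_j^2(x),
\end{gather}
provided that the path $F^{tz}x$, $0\leq t\leq1$, stays in $C^\circ$. For fixed $z$, this holds outside a set of real codimension at least three. By continuity, \eqref{flow} holds for all $x\in C^\circ$.

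In particular, $F^z$ maps the compact set $\{\rho\leq1\}$ into itself when all $\operatorname{Re}z_j\leq0$. We endow each eigenspace of $E$ with the supremum norm on this set. Then $F^z$ acts by contractions for these $z$, and by isometries for imaginary $z$. Hence the $E_j$ are simultaneously diagonalizable, with real nonnegative eigenvalues.

Choose finitely many joint eigenfunctions that generate $R$, and use them as coordinates on $C$. Since all eigenvalues are nonnegative, $R_j$ is generated by those coordinates that belong to it. Let $z_j=0$ and $z_i\to-\infty$ for $i\neq j$. Then $F^z$ converges to the map that sets all other coordinates equal to zero. This is a retraction onto a subvariety $C_j\cong\operatorname{Spec}R_j$, and \eqref{flow} gives $\rho\circ\pi_j=\rho_j$.

An element of $R$ that is integral over $R_j$ has a finite orbit under the connected group $\{F^z:z_j=0\}$, so it belongs to $R_j$. Since $R$ is normal, it follows that $R_j$ is normal and that $\C(C_j)$ is algebraically closed in $\C(C)$. Thus the general fibre of $\pi_j$ is irreducible.

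Finally, $\rho^2=\sum\rho^2\circ\pi_j$ on $C^\circ$, hence on $C$. So $\pi$ is a proper map of affine varieties, and therefore finite.
\end{proof}

\begin{lem}\label{leaves}
We have $d\pi_j(T_i)=0$ for $i\neq j$. Moreover, $\dim C_j=n_j$ and $\pi$ is surjective.
\end{lem}

\begin{proof}
Let $f\in R_j$, $u:=\operatorname{Re}f$ and $i\neq j$. The Hessian of $u$ anticommutes with $J$, while $P_i$ is parallel and commutes with $J$. Hence $\operatorname{div}(P_i\nabla u)=0$. Since also $\xi_i(u)=0$, we get
\begin{gather*}
\operatorname{div}\big(e^{-\rho^2}P_i\nabla u\big)=0 .
\end{gather*}
Let $\zeta$ be a Lipschitz function with compact support in $C^\circ$. We multiply by $\zeta^2u$, integrate by parts and apply the Cauchy--Schwarz inequality to obtain
\begin{gather*}
\int\zeta^2|P_i\nabla u|^2e^{-\rho^2}\leq4\int u^2|d\zeta|^2e^{-\rho^2}.
\end{gather*}
Take $\zeta=\chi_n\cdot\eta(\rho/t)$, where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Let first $n\to\infty$ and then $t\to\infty$. The right hand side tends to zero by \eqref{cut}, because $u$ and the volume of $\{\rho\leq t\}$ grow polynomially. Thus $P_i\nabla u=0$.

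Since $\pi_j$ is surjective, this gives $\dim C_j\leq n_j$. On the other hand, $\sum\dim C_j\geq\sum n_j$ because $\pi$ is finite. So all these inequalities are equalities, and $\pi$ is onto.
\end{proof}

\begin{lem}\label{iso}
The map $\pi$ is an isomorphism, and $C_0$ is isomorphic to $\C^{n_0}$ with $\rho_0=|z|$.
\end{lem}

\begin{proof}
Each $T_j$ carries a parallel complex volume form, which we regard as a closed holomorphic $n_j$-form $\Theta_j$ on $C^\circ$ with kernel $\bigoplus_{i\neq j}T_i$. Over a Zariski open subset of $C_j$, the map $\pi_j|_{C^\circ}$ is a surjective submersion with connected fibres. By Lemma~\ref{leaves}, these fibres are tangent to $\ker\Theta_j$. So $\Theta_j$ descends to this open subset. Consequently
\begin{gather*}
\Theta_0\wedge\dots\wedge\Theta_N=\pi^*\Theta
\end{gather*}
for a holomorphic form $\Theta$ of top degree on a Zariski open subset of $\prod C_j$.

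Let $V$ be the smooth locus of $\prod C_j$ with $\pi(C\setminus C^\circ)$ removed. Its complement has codimension at least two. Since $\pi$ is finite, $\Theta$ is locally square integrable on $V$, so it extends holomorphically to $V$. Its pull-back has no zeros, hence $\pi^{-1}(V)\to V$ is an unramified covering.

The set $\pi^{-1}(V)$ is obtained from $C^\circ$ by removing a subvariety of codimension at least two, so it is the universal cover of $V$. On the other hand, $\pi_1(V)$ is the product of the fundamental groups $G_j$ of the smooth loci of the $C_j$. Hence $\pi^{-1}(V)$ is the preimage of $V$ in the product of the universal covers of these smooth loci. The general fibre of $\pi_j$ in $\pi^{-1}(V)$ therefore has $|G_j|$ connected components, and Lemma~\ref{retract} gives $|G_j|=1$. So $\pi$ is finite and birational onto a normal variety, that is, an isomorphism.

Let $(\theta_\mu)$ be a parallel unitary $(1,0)$-coframe of $T_0$. The functions $z_\mu:=\theta_\mu(E)$ belong to $R_0$. They satisfy $dz_\mu=\theta_\mu$ and, with the usual normalization, $\sum|z_\mu|^2=\rho_0^2$. Thus $z\colon C_0\to\C^{n_0}$ is finite and \'etale in codimension one. Since $\C^{n_0}$ remains simply connected after removing a subvariety of codimension two, $z$ is an isomorphism.
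\end{proof}

\begin{thm}\label{split}
Let $C$ be a Calabi--Yau cone. Then $G=\pi_1(C^\circ)$ is finite and
\begin{gather*}
C\cong(\C^{n_0}\times C_1\times\dots\times C_N)/G,\qquad \rho^2=|z|^2+\rho_1^2+\dots+\rho_N^2,
\end{gather*}
where $(C_j,\rho_j)$ is a Calabi--Yau cone with holonomy $\mathrm{SU}(n_j)$ or $\mathrm{Sp}(n_j/2)$. The parallel forms of type $(*,0)$ on $C^\circ$ are the $G$-invariant elements of the algebra $\mathcal A$ of Theorem~{\rm\ref{main}}.
\end{thm}

\begin{proof}
We apply Lemmas~\ref{retract}--\ref{iso} to $\widetilde C$. The factors are klt because their product is. Each is a Calabi--Yau cone, with $C_j^\circ:=\pi_j(\widetilde C^\circ)$. The last assertion follows from the holonomy principle, since the invariants of $\mathrm{SU}(n_j)$ (resp.\ $\mathrm{Sp}(n_j/2)$) in $\Lambda^{*,0}$ are generated by the volume form (resp.\ the symplectic form).
\end{proof}

\section{Eigenvalues on degenerating K\"ahler--Einstein manifolds}

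In this section we fix a convergent sequence $(M_i,H_i)\to(Y,H)$ and put $C:=C(Y,H)$. We begin with two lemmas in which $k$ need not be an integer.

\begin{lem}\label{test}
Assume that $\Lambda^{r,0}\otimes H^a$ has a space of dimension $n\geq1$ of bounded holomorphic sections on $Y^\circ$. Then the first $n$ eigenvalues of $D^2$ on $\Sigma_rM_i$ converge to $4k(m-r)$.
\end{lem}

\begin{proof}
The conjugate sections are bounded spinors $\varphi$ with $\nabla^{1,0}\varphi=0$. By \eqref{cut}, $\|\nabla^{1,0}(\chi_j\varphi)\|\to0$ and $\|\chi_j\varphi\|\to\|\varphi\|$ as $j\to\infty$. For fixed $j$ we transplant the spinors $\chi_j\varphi$ to $M_i$. The min-max principle and \eqref{weitz} bound the upper limit of the $n$-th eigenvalue by $4k(m-r)+o(1)$ as $j\to\infty$. The opposite inequality is contained in \eqref{weitz}.
\end{proof}

\begin{lem}\label{semi}
We have $h^0(Y^\circ,H)\geq\limsup h^0(M_i,H_i)$.
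\end{lem}

\begin{proof}
The Sobolev constants of the $M_i$ and the curvatures of the $H_i$ are uniformly bounded. By Moser iteration, holomorphic sections of unit norm are uniformly bounded (see \cite[Section 2]{DS1}). A subsequence of orthonormal families therefore converges smoothly on $Y^\circ$. The limit family is orthonormal, because the volumes converge.
\end{proof}

\begin{prop}\label{count}
Let $1\leq k\leq m$ be an integer, and let $\nu$ be the dimension of the space of parallel $(k,0)$-forms on $C^\circ$. Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $D^2$ on $\Sigma_{k-1}M_i$. Then $\mu_j\to4kl$ for $j\leq\nu$, and $\liminf\mu_{\nu+1}>4kl$.
\end{prop}

\begin{proof}
Let $\beta$ be a parallel $(k,0)$-form. It is closed and holomorphic, and $\nabla\xi=\mathrm{Id}$ gives $\mathrm{Lie}_E\beta=k\beta$. Hence $E\lrcorner\beta=\widehat\alpha$ for a bounded holomorphic section $\alpha$ of $\Lambda^{k-1,0}\otimes H^a$. The map $\beta\mapsto\alpha$ is injective, since $d\widehat\alpha=k\beta$. The first assertion now follows from Lemma~\ref{test} with $r=k-1$.

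Conversely, assume that $\mu_n\to4kl$ along a subsequence. We show that $n\leq\nu$. By Lemma~\ref{almost}, there are orthonormal spinors $\Psi_i^1,\dots,\Psi_i^n$ on $M_i$ with $\|\widehat\nabla\Psi^j_i\|\to0$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(Y^\circ)$ to $\widehat\nabla$-parallel spinors $\Psi^1,\dots,\Psi^n$.

Let $\Psi_i=\sum c_j\Psi_i^j$, with fixed coefficients such that $\sum|c_j|^2=1$. Since $\widehat\nabla$ is metric, Kato's inequality gives $\|d|\Psi_i|\|\to0$. The first positive eigenvalue of the Laplacian of $M_i$ is bounded below, by Lichnerowicz's estimate. So the $L^2$-distance from $|\Psi_i|$ to the constant $\operatorname{Vol}(M_i)^{-1/2}$ tends to zero, and the limit of $\Psi_i$ is not zero. Thus $\Psi^1,\dots,\Psi^n$ are linearly independent.

Now let $\varphi+\psi$ be any $\widehat\nabla$-parallel spinor on $Y^\circ$. It has constant length. Moreover $\nabla^{1,0}\varphi=0$ and, by \eqref{contr}, $D^+\varphi=2k\psi$. The conjugate $\alpha$ of $\varphi$ is therefore holomorphic, and both $\alpha$ and $\partial^\nabla\alpha$ are bounded. By \eqref{dalpha}, $\beta:=d\widehat\alpha$ is a holomorphic $k$-form on $C^\circ$ that determines $\varphi+\psi$. The function $f:=|\beta|^2$ is invariant under the flows of $\xi$ and $J\xi$, so it is a bounded function on $Y^\circ$.

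Since $C^\circ$ is Ricci-flat and K\"ahler, the Bochner formula reads
\begin{gather}\label{boch}
\operatorname{div}\nabla f=2|\nabla\beta|^2 .
\end{gather}
Thus $f$ is subharmonic on $Y^\circ$, and integration by parts gives $\int\chi_j^2|df|^2\leq4\int f^2|d\chi_j|^2$. By \eqref{cut}, $f$ is constant, and \eqref{boch} shows that $\beta$ is parallel. Hence $n\leq\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We pass to a subsequence with $(M_i,H_i)\to(Y,H)$. Part $a)$ is Theorem~\ref{split} for $C(Y,H)$. The same theorem identifies the number $\nu$ of part $b)$ with that of Proposition~\ref{count}. By Lemma~\ref{almost}, the eigenvalues of $D^2$ below $4kl+4$ are the $\mu_j$ below this value, each counted twice. Part $b)$ now follows from Proposition~\ref{count}.
\end{proof}

\begin{Remark}
By compactness, Theorem~\ref{main} has the following consequence. For every $\delta>0$ there is $\varepsilon>0$, depending only on $m$ and $\delta$, such that $\lambda_1(M)<4kl+\varepsilon$ forces $M$ to be $\delta$-close, in the Gromov--Hausdorff distance, to a variety $Y$ with $\nu>0$. Since $1\leq k\leq m$, the cone over such a variety cannot have holonomy $\mathrm{SU}(m+1)$. So it has a finite cover that is either hyperk\"ahler or a nontrivial product.
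\end{Remark}

\section{Almost limiting K\"ahler--Einstein manifolds}

In this section we realize products of cones as limits of smooth manifolds. For intersections of two quadrics, the degenerations we use appear in the work of C.~Spotti and S.~Sun \cite{SS}. We first record two consequences of known results.

\begin{lem}\label{diag}
Let $n,s\geq1$ and $d\geq2$, with $sd\leq n+s$. Let $A$ be an $s\times(n+s+1)$ matrix whose $s\times s$ minors are all nonzero. Then the Fano manifold $M_A\subset\CP^{n+s}$ defined by $\sum_\mu A_{j\mu}x_\mu^d=0$, $1\leq j\leq s$, is K\"ahler--Einstein.
\end{lem}

\begin{proof}
The map $(x_\mu)\mapsto(x_\mu^d)$ makes $M_A$ a Galois cover of $P(\ker A)\cong\CP^n$. It is branched to order $d$ along $n+s+1>n+1$ hyperplanes in general position. By K.~Fujita's criterion \cite{Fu}, this arrangement, with all coefficients equal to $1-1/d$, is a K-polystable log Fano pair. K-polystability passes to crepant Galois covers \cite{LZ}, and it implies the existence of a K\"ahler--Einstein metric \cite{CDS,Ti}.
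\end{proof}

\begin{lem}\label{vanish}
Let $M$ be a smooth projective complete intersection of dimension $m$. If $1\leq a\leq r\leq m-2$, then $\Lambda^{r,0}M\otimes\OO(a)$ has no nonzero holomorphic section.
\end{lem}

\begin{proof}
A section $\alpha$ gives an $(r+1)$-form $d\widehat\alpha$ on the punctured affine cone, homogeneous of degree $a$ under scalar multiplication. The cone is an isolated complete intersection singularity of dimension $m+1$. By G.-M.~Greuel's theorem \cite{Gr}, its module of K\"ahler differentials of degree $j$ has depth at least $m+1-j$. Since $r+1\leq m-1$, the form $d\widehat\alpha$ is the restriction of a homogeneous polynomial $(r+1)$-form of degree $a$. As $a<r+1$, it vanishes, and so does $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogap}]
$a)$ Since $a=kp/(m+1)$ is an integer, $m+1$ divides $p$. The Kobayashi--Ochiai theorem \cite{KO} gives $M=\CP^m$.

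$b)$ We have $s\geq2$ and $m=se-1\geq3$. A smooth complete intersection $M$ of the given type has index $p=s(e+1-d)$, with $H=\OO(1)$. It has a $\spinc$ structure of degree $k$, corresponding to the integer
\begin{gather*}
a=\frac ke(e+1-d)<k .
\end{gather*}
Since $k\leq m+1-e\leq m-1$, Lemma~\ref{vanish} applies with $r=k-1$. By Lemma~\ref{almost} and \eqref{weitz}, $\lambda_1(M)>4kl$ for every K\"ahler--Einstein metric on $M$.

Let $Q:=\{x_0^d+\dots+x_e^d=0\}\subset\C^{e+1}$. By Lemma~\ref{diag}, $Q$ is a Calabi--Yau cone of dimension $e$. Its radius $\rho_Q$ is homogeneous of degree $(e+1-d)/e=p/(m+1)$. The product $Q^s\subset\C^{m+s+1}$, with $\rho^2:=\sum\rho_Q^2$, is also a Calabi--Yau cone. Its projectivization $Y_0$ is a klt complete intersection with $K_{Y_0}=\OO(-p)$. With the current $\frac i2\partial\bar\partial\log\rho^2$, it is a K\"ahler--Einstein Fano variety, and $C(Y_0,\OO(1))=Q^s$.

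The equations of $Y_0$ are diagonal, with a matrix $A_0$. Let $A_1$ be a matrix as in Lemma~\ref{diag}. For all but finitely many $t$, the matrix $(1-t)A_0+tA_1$ satisfies the assumption of that lemma and defines a K\"ahler--Einstein manifold $Y_t$. By Theorem~\ref{lwx}, there is a sequence $M_i=Y_{t_i}$ with $(M_i,H_i)\to(Y_0,H)$, where $H^p=\OO(p)$.

We claim that $H=\OO(1)$. The two bundles differ by a character $\tau$ of $\pi_1(Y_0^\circ)$, and $Y_0^\circ=(Q\setminus\{0\})^s/\C^*$. If $e\geq3$, then $Q\setminus\{0\}$ is simply connected, being homotopy equivalent to the link of an isolated hypersurface singularity of dimension at least three. So $\tau=1$.

If $e=2$, then $d=2$ and $Q=\C^2/\{\pm1\}$. The sections of $H$ are then the quadratic forms on $(\C^2)^s$ that transform under $\{\pm1\}^s$ by the character $\tau$. For $\tau\neq1$ they form a space of dimension at most $4$. But Lemma~\ref{semi} gives $h^0(Y_0^\circ,H)\geq3s\geq6$. This proves the claim.

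Thus the limit cone is $Q^s$. The product of the holomorphic volume forms of any $k/e$ of its factors is a nonzero parallel $(k,0)$-form. By Proposition~\ref{count}, $\lambda_1(M_i)\to4kl$.
\end{proof}

For spin K\"ahler--Einstein manifolds of even complex dimension, K.-D.~Kirchberg \cite{K10} improved \eqref{kirch} to $\lambda\geq\frac{m+2}{4m}S=(m+1)(m+2)$. He showed that equality holds if and only if $\Sigma_{m/2-1}M$ has a nonzero section with $\nabla^{1,0}\varphi=0$. The same degenerations apply to this estimate.

\begin{prop}
If $m$ is even and $m+1$ is not prime, then there are spin K\"ahler--Einstein complete intersections of quadrics $M_i$ of dimension $m$ with $\lambda_1(M_i)>(m+1)(m+2)$ and $\lambda_1(M_i)\to(m+1)(m+2)$.
\end{prop}

\begin{proof}
Write $m+1=se$ with $s=2u+1\geq3$ and $e=2v+1\geq3$. Take the sequence constructed above, with $d=2$. The index is $p=2sv$, so the $M_i$ are spin. The spin structure has $a=sv$ and $k=(m+1)/2$. For $r:=m/2-1=sv+u-1$ we have $a\leq r$, and Lemma~\ref{vanish} excludes equality.

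On $Q^s$ consider $\beta:=\Theta_1\wedge\dots\wedge\Theta_u\wedge dx_1\wedge\dots\wedge dx_v$. Here $\Theta_j$ is the volume form of the $j$-th factor, and the $x_\mu$ are coordinates on the last factor. This is a nonzero closed $(r+1)$-form, homogeneous of degree $u(e-1)+v=a$ under scalar multiplication. It is bounded on $\{\rho=1\}$, because $|dx_\mu|=O(\rho_Q^{1/(e-1)})$. So $E\lrcorner\beta$ defines a nonzero bounded holomorphic section of $\Lambda^{r,0}\otimes H^a$. By Lemma~\ref{test}, an eigenvalue converges to $4k(m-r)=(m+1)(m+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
The Fano threefolds of even index are $\CP^3$, $F(\C^3)$, $(\CP^1)^3$, the blow-up of $\CP^3$ at a point, and the del Pezzo threefolds $V_1,\dots,V_5$ of degrees $1,\dots,5$. All of them except the blow-up are K\"ahler--Einstein (see \cite{Ar}). By \cite{K88}, $\lambda_1=16$ only for the first two. The families of $(\CP^1)^3$ and $V_5$ each consist of one manifold, whose K\"ahler--Einstein metric is unique up to isometry. It remains to consider $V_1,\dots,V_4$. Here $k=2$, $a=1$ and $h^0(V_d,H)=d+2$.

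i) The family $V_4$ is the case $s=e=d=2$ of Theorem~\ref{nogap}.

ii) For $V_2$ let $\Gamma\subset\mathrm{SU}(2)$ be cyclic of order four, and for $V_1$ let $\Gamma$ be the quaternion group of order eight. Let $Y_0:=\CP^3/\Gamma$, where $\Gamma$ acts on the last two coordinates. This action is free in codimension one, so the Fubini--Study metric makes $Y_0$ a K\"ahler--Einstein Fano variety with $\pi_1(Y_0^\circ)=\Gamma$. If $\OO(1)$ denotes the bundle induced by $\OO_{\CP^3}(2)$, then
\begin{gather*}
C(Y_0,\OO(1))=\C^2/\{\pm1\}\times\C^2/\Gamma .
\end{gather*}
We give weight one to quadratic polynomials. The first factor is then a quadric with weights $(1,1,1)$. The second is $\{uv=w^4\}$ with weights $(2,2,1)$, resp.\ $\{w^2=uv(u+v)\}$ with weights $(2,2,3)$.

So $Y_0$ is a complete intersection of degrees $(2,4)$ in $P(1,1,1,1,2,2)$, resp.\ of degrees $(2,6)$ in $P(1,1,1,2,2,3)$. For a general complete intersection of the same type, the equation of degree two eliminates a variable of weight two. What remains is a smooth quartic in $P(1,1,1,1,2)$, resp.\ a smooth sextic in $P(1,1,1,2,3)$. This is a threefold $V_2$, resp.\ $V_1$. A general pencil through $Y_0$ has relative anticanonical sheaf $\OO(2)$, and Theorem~\ref{lwx} gives a sequence $(M_i,H_i)\to(Y_0,H)$.

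The bundle $H$ differs from $\OO(1)$ by a character of $\Gamma$. Each nontrivial character occurs at most twice among the quadratic forms on $\C^4$, whereas $h^0(Y_0^\circ,H)\geq3$ by Lemma~\ref{semi}. Hence $H=\OO(1)$. The form $dz_1\wedge dz_2$ is parallel on the cone, and Proposition~\ref{count} gives $\lambda_1(M_i)\to16$.

iii) Assume that $\lambda_1(M_i)\to16$ for a sequence of smooth cubic threefolds, with $(M_i,H_i)\to(Y,H)$. By a theorem of Y.~Liu and C.~Xu \cite{LX}, $Y$ is a GIT polystable cubic in $\CP^4$. According to D.~Allcock \cite{Al}, $Y$ either has isolated singularities or is the secant variety of the rational normal quartic. A general hyperplane section $Y'$ is therefore a cubic surface that is smooth or has four nodes. In both cases its automorphism group is finite, so its smooth locus $Y'^\circ$ carries no nonzero holomorphic vector field.

Write $H=\OO(1)\otimes\tau$, where $\tau^2$ is trivial. A general plane section of $Y$ is an elliptic curve in $Y^\circ$, on which $H$ has degree three. Lemma~\ref{semi} and the restriction sequences give
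\begin{gather*}
5\leq h^0(Y^\circ,H)\leq h^0(Y^\circ,\tau)+h^0(Y'^\circ,\tau)+3 .
\end{gather*}
On the smooth locus of a normal projective variety, a torsion line bundle has $h^0=1$ if it is trivial and $h^0=0$ otherwise. Hence $H=\OO(1)$.

By Theorem~\ref{main}, the cone carries a nonzero parallel $(2,0)$-form. Its contraction with $E$ is a nonzero holomorphic section $\alpha$ of $\Lambda^{1,0}\otimes\OO(1)$ on $Y^\circ$. Since $K_{Y'}=\OO(-1)$, the pull-back of $\alpha$ to $Y'^\circ$ is a holomorphic vector field, so it vanishes. A general tangent vector of $Y$ is tangent to such a hyperplane section, hence $\alpha=0$. This contradiction shows that $\inf\lambda_1>16$ on the family of cubic threefolds.
\end{proof}

\begin{Remark}
On a limiting manifold, effective harmonic forms of positive degree annihilate the K\"ahlerian Killing spinors \cite{NP}. Moreover, the odd Betti numbers of a limiting spin manifold of odd complex dimension vanish \cite{Mo,Sa}. The latter property is not stable. The intersection of two quadrics of odd dimension $m$ has $b_m=m+1$, and by Theorem~\ref{nogap} it carries K\"ahler--Einstein metrics whose first Dirac eigenvalue is arbitrarily close to Kirchberg's bound.
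\end{Remark}

\end{document}
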